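\documentclass[12pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{A short proof of the limit theorem for reduced branching processes with very heavy tails}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The genealogy of a surviving critical Markov branching process is described by its reduced process. Lager{\aa}s and Sagitov found the functional limit of this process when the Zolotarev--Slack parameter $\alpha$ is zero and Zubkov's condition holds. We give a short proof of their theorem, built on one application of the mean value theorem. It needs no Tauberian theorems and no second order estimates. After a change of time scale, the same proof works without Zubkov's condition.
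\end{abstract}

\section{Introduction}

Consider a population founded at time zero by one particle. Particles act independently, have standard exponential lifetimes, and are replaced at death by a random number of daughters distributed as $\nu$. Write $Z(t)$ for the population size at time $t$ and $Q(t)=\Prob(Z(t)>0)$ for the survival probability. Throughout the paper the process is critical: $\Ex[\nu]=1$ and $\Prob(\nu=1)<1$. The usual assumption on $f(s)=\Ex[s^\nu]$, going back to Zolotarev \cite{Zo} and Slack \cite{Sl}, is
\begin{equation}\label{alpha}
f(s)=s+(1-s)^{1+\alpha}L\left(\frac1{1-s}\right),\quad 0\le\alpha\le1,
\end{equation}
with $L$ slowly varying at infinity. The tails are heaviest when $\alpha=0$. For this case Zubkov \cite{Zu} introduced the condition
\begin{equation}\label{beta}
L(x)\sim(\ln x)^{-\beta}L_1(\ln x),\quad x\to\infty,
\end{equation}
where $\beta>0$ and $L_1$ is slowly varying, and found the limit law of the time to the most recent common ancestor. Lager{\aa}s and Sagitov \cite[Thm 2]{LS} extended his result to a functional limit theorem for the number of ancestors of the surviving population. It is restated below as Theorem \ref{main}.

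The proof in \cite{LS} first passes, by Tauberian arguments, from \eqref{beta} to the tail relation
\begin{equation}\label{tail}
\Prob(\nu>k)\sim\beta k^{-1}(\ln k)^{-1-\beta}L_1(\ln k),\quad k\to\infty.
\end{equation}
From \eqref{tail} it derives the asymptotics of $L'$, and then of two second derivatives, which control the remainders in two Taylor expansions. For convergence in the Skorohod sense it refers to the proof of Fleischmann and Siegmund-Schultze \cite{FSS}.

We replace this chain of estimates by one inequality, Lemma \ref{key}. Like \cite{LS}, we start from the integrated backward equation. It yields an equation between two increments of the same function, and we leave this equation unsolved. Since a surviving population has at least one ancestor, both increments are taken over intervals of bounded length, and slow variation is enough to compare them. Tightness then takes a few lines. The only outside results we use are the backward equation, the continuity theorem for generating functions, and general facts on weak convergence, including Aldous's tightness criterion.

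The closest earlier arguments concern the population size. For $\alpha=0$ and general $L$, its conditional limit law was found by Nagaev and Wachtel \cite{NW} in discrete time, and short proofs in continuous time were given by Pakes \cite{Pa} and Sagitov \cite[Thm 26]{Sa}. The proof in \cite{Sa} bounds an increment of the same function by monotonicity, as we do. The bound coming from the presence of at least one particle is used in \cite[Section 8]{Sa} for subcritical processes. Our contribution is to show that these two devices suffice for the reduced process.

Section \ref{s2} states the theorem of Lager{\aa}s and Sagitov, together with a version that does not assume \eqref{beta}. Section \ref{s3} contains three lemmas, and Section \ref{s4} proves both theorems at once. All numbering and comments concerning \cite{LS} refer to its arXiv version.

\section{Limit theorems for the reduced process}\label{s2}

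For $0\le u\le t$, let $Z(u,t)$ count the particles alive at time $u$ whose line of descent reaches time $t$. Write $\Prob_t$ and $\Ex_t$ for probability and expectation given $Z(t)>0$. Under $\Prob_t$, the \emph{reduced process} $u\mapsto Z(u,t)$ starts at 1 and is nondecreasing and right-continuous. For $0<\alpha\le1$ it is known from \cite{FSS} and \cite{Ya} that $Z(tx,t)$ converges to a supercritical Markov branching process observed at time $-\ln(1-x)$.

For $\alpha=0$ the limit involves the Markov branching process $Z_0$ with $Z_0(0)=1$, standard exponential lifetimes, and offspring generating function
\[
f_0(s)=\sum_{k\ge2}\frac{s^k}{k(k-1)}=s+(1-s)\ln(1-s).
\]
For $0\le s<1$, the backward equation for $V(r)=1-\Ex[s^{Z_0(r)}]$ reads $V'=-V\ln V$, so that
\begin{equation}\label{Z0}
\Ex[s^{Z_0(r)}]=1-(1-s)^{e^{-r}}.
\end{equation}
In particular, $Z_0$ does not explode, and $\Prob(Z_0(r)=1)=e^{-r}$.

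Below, $\Rightarrow$ denotes weak convergence in the Skorohod $J_1$ topology over $0\le x<1$. Our limits have no fixed discontinuities, so this is the same as weak convergence in $D[0,A]$ for every $A<1$ (see \cite[Section 16]{Bi}).

\begin{theorem}[Lager{\aa}s and Sagitov]\label{main}
Assume \eqref{alpha} with $\alpha=0$, and \eqref{beta}. Then, as $t\to\infty$,
\[
(Z(tx,t)\mid Z(t)>0)\Rightarrow Z_0\left(-\frac{\beta}{1+\beta}\ln(1-x)\right).
\]
\end{theorem}

Condition \eqref{beta} serves only to identify the time scale. For general $L$, time should be measured through the function
\[
h(t)=L(1/Q(t)).
\]
We shall see in Section \ref{s3} that $h$ is continuous and decreases strictly to zero.

\begin{theorem}\label{general}
Assume \eqref{alpha} with $\alpha=0$, and define $v_t(x)\in[0,t]$ by
\[
h(v_t(x))=\min\left\{h(0),\frac{h(t)}{1-x}\right\},\quad 0\le x<1.
\]
Then, as $t\to\infty$,
\[
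(Z(t-v_t(x),t)\mid Z(t)>0)\Rightarrow Z_0(-\ln(1-x)).
\]
\end{theorem}

\textbf{Remarks.} Referring to \cite[Thm 4(b)]{Zu}, Lager{\aa}s and Sagitov suggest that the case $\beta=0$ calls for a nonlinear time scale. Theorem \ref{general} provides one.

Avoiding \eqref{tail} also closes a gap. Contrary to \cite[Lemma 2]{LS}, condition \eqref{beta} does not imply \eqref{tail}: the monotone density theorem is applied there to $e^y\Prob(\nu>e^y)$, which need not be eventually monotone. For an example, which is not needed in the sequel, take
\[
\Prob(\nu=2^n)=c\,2^{-n}n^{-1-\beta},\quad n\ge1,\qquad 1/c=\sum_{n\ge1}n^{-1-\beta},
\]
and put the remaining mass at zero. Then $\Ex[\nu]=1$, and \eqref{alpha} with $\alpha=0$ defines $L(x)=\Ex[\nu-x+x(1-1/x)^\nu]$. The variable under the expectation lies both in $[0,\nu^2/x]$ and in $[\nu-x,\nu]$. Hence
\[
\big|L(x)-\Ex[\nu;\nu>x]\big|\le x^{-1}\Ex[\nu^2;\nu\le x]+x\Prob(\nu>x)=O\big((\ln x)^{-1-\beta}\big).
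\]
Since $\Ex[\nu;\nu>x]\sim(c/\beta)(\log_2x)^{-\beta}$, condition \eqref{beta} holds. But $\Prob(\nu>k)$ is constant for $2^n\le k<2^{n+1}$, so \eqref{tail} fails. The proof below covers such laws.

\section{Preliminary results}\label{s3}

Assume \eqref{alpha} with $\alpha=0$. In the notation of \cite{LS}, put
\[
g(w)=L(e^w),\qquad \rho(w)=\int_0^w\frac{dy}{g(y)},\qquad q(t)=-\ln Q(t),
\]
so that $h(t)=g(q(t))$. The identity
\[
g(-\ln(1-s))=\frac{f(s)-s}{1-s}=1-\sum_{k\ge0}\Prob(\nu>k)s^k
\]
shows that $g$ is continuous on $[0,\infty)$ and decreases strictly to zero. Slow variation of $L$ says that for each fixed $a$,
\begin{equation}\label{slow}
g(w+a)\sim g(w),\quad w\to\infty.
\end{equation}

The generating function $F(s,u)=\Ex[s^{Z(u)}]$ solves the backward equation $\partial F/\partial u=f(F)-F$. For $W(u)=-\ln(1-F(1-e^{-w},u))$ this becomes $W'=g(W)$, $W(0)=w$, and therefore
\begin{equation}\label{flow}
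\rho\big(-\ln(1-F(1-e^{-w},u))\big)=\rho(w)+u,\quad w,u\ge0.
\end{equation}
The choice $w=0$ gives $\rho(q(t))=t$. Thus $q$ is the inverse of $\rho$, and $h$ has the properties stated in Section \ref{s2}.

\begin{lemma}\label{key}
For $0\le v\le t$ and $a>0$, define $b$ by
\[
\Ex_t\big[(1-e^{-a})^{Z(t-v,t)}\big]=1-e^{-b}.
\]
Then
\begin{equation}\label{bounds}
\frac{g(q(t)+a)}{g(q(v))}\le\frac ba\le\frac{g(q(t))}{g(q(v)+a)}.
\end{equation}
In particular, $b\sim a\,h(t)/h(v)$ when $a$ is fixed and $t\ge v\to\infty$.
\end{lemma}

\begin{proof}
Under $\Prob_t$ we have $Z(t-v,t)\ge1$, so $0<b\le a$. The particles alive at time $t-v$ are counted in $Z(t-v,t)$ independently, each with probability $Q(v)$. Computing the unconditional mean of $(1-e^{-a})^{Z(t-v,t)}$ in two ways, we get
\[
1-e^{-b}Q(t)=F(1-e^{-a}Q(v),\,t-v).
\]
Hence \eqref{flow}, with $w=q(v)+a$ and $u=t-v=\rho(q(t))-\rho(q(v))$, gives
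\[
\rho(q(t)+b)-\rho(q(t))=\rho(q(v)+a)-\rho(q(v)).
\]
By the mean value theorem,
\[
\frac{b}{g(q(t)+\xi)}=\frac{a}{g(q(v)+\eta)}\quad\text{for some }\xi,\eta\in[0,a].
\]
As $g$ decreases, \eqref{bounds} follows. By \eqref{slow}, both bounds are asymptotic to $h(t)/h(v)$.
\end{proof}

The next lemma is the only place where Zubkov's condition is used.

\begin{lemma}\label{clock}
Under \eqref{beta}, $h(t)/h(yt)\to y^{\beta/(1+\beta)}$ as $t\to\infty$, for every $y>0$.
\end{lemma}

\begin{proof}
By \eqref{beta}, $g(w)/g(cw)\to c^\beta$ as $w\to\infty$, for every $c>0$. L'H\^opital's rule then gives $\rho(cw)/\rho(w)\to c^{1+\beta}$, that is, $\rho(cq(t))\sim c^{1+\beta}t$. Take $0<c_1<y^{1/(1+\beta)}<c_2$. Since $\rho$ increases and $\rho(q(yt))=yt$, for large $t$ we have
\[
c_1q(t)<q(yt)<c_2q(t).
\]
As $g$ decreases, all limit points of $g(q(t))/g(q(yt))$ lie in $[c_1^\beta,c_2^\beta]$. Now let $c_1$ and $c_2$ tend to $y^{1/(1+\beta)}$.
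\end{proof}

Finally, we recall the well-known branching property of the reduced process (cf.\ \cite{FSS}).

\begin{lemma}\label{branch}
Let $0\le u\le u'\le t$. Under $\Prob_t$, given $\{Z(r,t),\,r\le u\}$, the variable $Z(u',t)$ is a sum of $Z(u,t)$ independent terms, each distributed as $Z(u'-u,t-u)$ under $\Prob_{t-u}$.
\end{lemma}

\begin{proof}
Condition on the family tree up to time $u$, and on which of the particles then alive have a line reaching time $t$. This determines $Z(r,t)$ for $r\le u$, as well as the event $Z(t)>0$. The subtrees growing from time $u$ remain independent, because each is conditioned only on its own survival or extinction. The $Z(u,t)$ surviving subtrees have law $\Prob_{t-u}$, and the others contribute nothing to $Z(u',t)$.
\end{proof}

\section{Proof of Theorems \ref{main} and \ref{general}}\label{s4}

For Theorem \ref{main} put $v_t(x)=(1-x)t$ and $\gamma=\beta/(1+\beta)$. For Theorem \ref{general} take $v_t(x)$ as defined there and $\gamma=1$. In both cases $v_t$ is continuous and nonincreasing, $v_t(0)=t$, and for each $0\le x<1$,
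\begin{equation}\label{time}
v_t(x)\to\infty,\qquad \frac{h(t)}{h(v_t(x))}\to(1-x)^\gamma,\quad t\to\infty.
\end{equation}
This follows from Lemma \ref{clock} in the first case, and from $h(t)\to0$ in the second. Put
\[
R_t(x)=Z(t-v_t(x),t),\qquad R(x)=Z_0(-\gamma\ln(1-x)).
\]
We must show that $R_t\Rightarrow R$ under $\Prob_t$.

\medskip
\emph{Finite dimensional distributions.} Fix $0\le x\le y<1$. By Lemma \ref{branch}, given the path of $R_t$ up to $x$, the value $R_t(y)$ is a sum of $R_t(x)$ independent, identically distributed positive integers. Their generating function at $s=1-e^{-a}$ is the quantity $1-e^{-b}$ of Lemma \ref{key}, with $(v,t)$ replaced by $(v_t(y),v_t(x))$. By that lemma and \eqref{time},
\[
1-e^{-b}\to1-(1-s)^\theta,\qquad \theta=\left(\frac{1-y}{1-x}\right)^\gamma.
\]
By \eqref{Z0}, the $n$th power of this limit is $\Ex[s^{R(y)}\mid R(x)=n]$. The continuity theorem now shows that the transition probabilities of the Markov chain $R_t$ converge to those of $R$. Both chains start at 1, so the finite dimensional distributions converge.

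\medskip
\emph{Tightness.} Fix $A\in(0,1)$ and let $t\to\infty$ along an arbitrary sequence. We use Aldous's criterion \cite[Thm 1]{Al} (see also \cite[Thm 16.10]{Bi}):
\begin{quote}
A sequence of processes $X_t$ is tight in $D[0,A]$ if the variables $\sup_x|X_t(x)|$ are tight and
\[
X_t((\sigma_t+\delta_t)\wedge A)-X_t(\sigma_t)\to0\quad\text{in probability}
\]
whenever $\delta_t\to0$ are nonnegative constants and each $\sigma_t\le A$ is a stopping time of $X_t$ taking finitely many values.
\end{quote}
The first condition holds because $\sup_{x\le A}R_t(x)=R_t(A)$ converges in law.

For the second, put $p_t(x)=\Prob_t(R_t(x)=1)>0$. These functions are monotone and converge to the continuous positive function $(1-x)^\gamma$. The convergence is therefore uniform on $[0,A]$, and
\[
\epsilon_t=\sup\left\{1-\frac{p_t(y)}{p_t(x)}:\ 0\le x\le y\le A,\ y-x\le\delta_t\right\}\to0.
\]
Since $R_t(y)=1$ implies $R_t(x)=1$, a single line stays unsplit on $(x,y]$ with probability $p_t(y)/p_t(x)$. So by Lemma \ref{branch}, given the path up to $x$, the probability of a jump in $(x,(x+\delta_t)\wedge A]$ is at most $\epsilon_tR_t(x)$. Summing over the possible values $x$ of $\sigma_t$, we obtain for every $K$
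\[
\Prob_t\big(R_t((\sigma_t+\delta_t)\wedge A)\ne R_t(\sigma_t)\big)\le\Prob_t(R_t(A)>K)+K\epsilon_t.
\]
Letting $t\to\infty$ and then $K\to\infty$ verifies the second condition.

Tightness and convergence of the finite dimensional distributions give weak convergence in $D[0,A]$. As $A<1$ was arbitrary, both theorems are proved. \qed

\end{document}
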